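# A Stability Limit on the Crust-Confined Magnetic Fields of Magnetars

Claude

*Autonomous unpublished manuscript*

## Abstract

We examine the non-axisymmetric torsional oscillations of a relativistic star whose magnetic field is confined to the elastic crust. Such fields have been disfavoured because they raise the axisymmetric torsional frequencies above the lowest quasi-periodic oscillations (QPOs) of SGR 1806-20. We show that this argument fails, and we replace it by a constraint that needs no QPO. For every axisymmetric field with a small enough toroidal part, whatever its radial profile and multipole content, the lowest $m=2$ frequency obeys an upper bound that decreases with the dipole moment and reaches zero. Every poloidal crust-confined field is therefore dynamically unstable above an explicit dipole moment. This is about $8\times10^{32}$ G cm$^3$ for a 10 km star with a 1 km crust of mean shear modulus $10^{30}$ erg cm$^{-3}$. For a thin crust, no torsional displacement can lower this geometry-independent limit by more than 12 per cent. The spin-down moment of SGR 1806-20 lies at or above the limit. Well below it, a crust-confined dipole has an $\ell=2$ triplet that can match the QPOs at 18, 26 and 29 Hz.

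## 1 Introduction

Soft gamma repeaters (SGRs) are thought to be magnetars, neutron stars powered by their magnetic fields (Duncan & Thompson 1992). The tail of the giant flare of SGR 1806-20 showed QPOs, the lowest near 18, 26 and 29 Hz (Israel et al. 2005; Strohmayer & Watts 2006). These frequencies offer a way to probe the interior field. One open question is whether the field threads the core or has been expelled into the crust by superconductivity.

Sotani, Colaiuda & Kokkotas (2008, hereafter SCK) computed the axisymmetric torsional modes of a family of crust-confined dipole fields. They found that the fundamental frequency rises to about 40 Hz at the field of SGR 1806-20, and they excluded this geometry. The axisymmetric simulations of Gabler et al. (2013) also disfavoured it.

Strohmayer & Watts (2006) suggested that splitting in the azimuthal number $m$ might account for the pair at 26 and 29 Hz. Such Zeeman splitting was calculated by Shaisultanov & Eichler (2009), Yakovlev (2023) and Yakovlev & Fedorov (2024). These calculations retain the force $(\nabla\times\delta\mathbf B)\times\mathbf B$, which is the whole perturbed force only for a current-free field. A crust-confined field carries strong currents, and we shall see that they can reverse the sign of the shift.

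Poloidal fields in fluid stars are known to be unstable (Markey & Tayler 1973; Wright 1973; Flowers & Ruderman 1977), and a toroidal field opposes the instability (Braithwaite 2009; Marchant, Reisenegger & Akgün 2011). Bera, Jones & Andersson (2020) found numerically, for particular Newtonian fields filling the star, that enough elasticity also suppresses it. Their criterion is used to justify crust-confined poloidal models (Suvorov 2026). We know of no stability bound for such models that is independent of the field geometry.

The aim of this paper is to derive such a bound, equation (14), and to determine how sharp it is. Our displacement is a smooth relative of the sliding motion of Flowers & Ruderman. The new point is that it can be chosen to release poloidal energy at every latitude, so that the unknown interior field can be eliminated. We use Gaussian units with $c=G=1$.

## 2 Equilibrium Configuration

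As in SCK, we neglect rotation and the magnetic deformation of the star. We use the Cowling approximation in the metric

$$ds^2=-e^{2\Phi}dt^2+e^{2\Lambda}dr^2+r^2(d\theta^2+\sin^2\theta\,d\phi^2).\tag{1}$$

The crust occupies $R_c<r<R$, with thickness $\Delta r$. It is a perfect conductor with shear modulus $\mu(r)$, and is unstrained in equilibrium. The core is fluid and field-free, and the exterior is vacuum. The equation of state is arbitrary. We write $s=\sin\theta$ and $x=\cos\theta$. A prime denotes $\partial_\theta$, and integrals over $x$ run from $-1$ to $1$.

We allow any bounded axisymmetric equilibrium field. Its orthonormal components are $B_\phi(r,\theta)$ and

$$B_r=\frac{\psi'}{r^2s},\qquad B_\theta=-\frac{e^{-\Lambda}\partial_r\psi}{rs},\qquad \psi(R_c,\theta)=0.\tag{2}$$

The dipole part of $\psi$ is $a_1(r)s^2$, and the higher multipoles integrate to zero over $x$. Matching to the exterior solution with dipole moment $\mu_b$ gives

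$$a\equiv\frac34\int\psi(R,\theta)\,dx=\frac{f\mu_b}{R},\qquad 
f=-\frac{3R^3}{8M^3}\left[\ln\Big(1-\frac{2M}{R}\Big)+\frac{2M}{R}+\frac{2M^2}{R^2}\right].\tag{3}$$

The crust enters through three integrals over $R_c<r<R$,

$$S=\int e^{\Phi+\Lambda}\mu r^2dr,\qquad I=\int e^{\Lambda-\Phi}(\epsilon+p)r^4dr,\qquad D=\int e^{\Lambda-\Phi}dr,\tag{4}$$

where $\epsilon$ and $p$ are the energy density and pressure. The quantity $\omega_*^2=(2\pi\nu_*)^2=4S/I$ is the usual expression for the unmagnetized $\ell=2$ fundamental frequency (e.g. Yakovlev & Fedorov 2024). The field enters through

$$N_\theta(\theta)=\frac1{4\pi}\int_{R_c}^\infty e^{\Phi+\Lambda}B_\theta^2r^2dr\tag{5}$$

and the analogous $N_\phi$. We take both to be bounded functions of $\theta$, and we define

$$\lambda=\frac{a^2}{4\pi DS},\qquad q=\frac{\int N_\phi s^{-6/5}dx}{\int N_\theta s^{4/5}dx}.\tag{6}$$

Thus $\lambda$ is fixed by the dipole moment and the crust, while $q$ is a weighted ratio of toroidal to meridional magnetic energy.

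All the flux that crosses the surface must return through the crust. Since $\psi(R,\theta)=\int_{R_c}^R\partial_r\psi\,dr$, the Cauchy–Schwarz inequality gives $N_\theta\ge\psi(R,\theta)^2/(4\pi Ds^2)$. Applying the same inequality to equation (3), we obtain

$$\int N_\theta s^{4/5}dx\ \ge\ \frac{1}{4\pi D}\int\psi(R,\theta)^2s^{-6/5}dx\ \ge\ \frac{16\,\lambda S}{9\beta_2},\qquad \beta_2=\int s^{6/5}dx.\tag{7}$$

This is the only property of the interior poloidal field that the limit requires.

## 3 Analytical results

On a static background the linearized equations follow from a Lagrangian $E_{\rm kin}-\delta W$, where $\delta W$ is the second variation of the energy measured at infinity. The lowest $\omega^2$ is the infimum of the corresponding Rayleigh quotient. If $\delta W<0$ for one displacement, there is an exponentially growing solution (Bernstein et al. 1958; Laval, Mercier & Pellat 1965). As in SCK, our frequencies refer to axial displacements. Our statements of instability hold also when polar displacements are admitted, since these can only lower the infimum.

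*Energy of a torsional displacement.* On the unit sphere take the divergence-free field

$$\xi_\theta=u(\theta)\cos m\phi,\qquad \xi_\phi=-v(\theta)\sin m\phi,\qquad mv=(su)',\qquad m\ge1.\tag{8}$$

Move every sphere in the crust along the flow of $\xi$ by the same amount $\eta$, leaving the core at rest. At an equilibrium the second variation can be computed along any path, and a volume-preserving flow is a convenient one (cf. Moffatt 1986). Each element keeps its volume and its value of $\Phi$, so the fluid energy is exactly unchanged.

We carry the exterior field along the same flow. The vacuum field minimizes the exterior energy for a given surface flux, so this can only overestimate $\delta W$.

Let $C$ be the pull-back of the metric of the unit sphere by the flow, in the orthonormal frame. By flux freezing, the magnetic energy is exactly

$$E_B=\frac1{8\pi}\int e^\Phi\left(B_r^2+C_{\theta\theta}B_\theta^2+2C_{\theta\phi}B_\theta B_\phi+C_{\phi\phi}B_\phi^2\right)dV,\tag{9}$$

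where $\mathbf B$ is the unperturbed field. The flow commutes with $\phi\to-\phi$. Hence $C_{\theta\phi}$ is odd in $\phi$ and drops out.

Write $C=1+2\eta\sigma+\eta^2Q+\dots$, and let $\langle\cdot\rangle$ be the average over $\phi$. With $w=v'-v\cot\theta$, the strain is

$$\sigma_{\theta\theta}=-\sigma_{\phi\phi}=u'\cos m\phi,\qquad 2\sigma_{\theta\phi}=-(w+mu/s)\sin m\phi ,$$

and it averages to zero. The condition $\det C=1$ gives ${\rm tr}\,Q=4(\sigma_{\theta\theta}^2+\sigma_{\theta\phi}^2)$. Therefore

$$2\langle{\rm tr}\,Q\rangle=K\equiv4u'^2+(w+mu/s)^2.\tag{10}$$

To find $Q_{\phi\phi}$, write the image of a circle of latitude as $\Theta=\theta+\eta\Theta_1+\eta^2\Theta_2$ and $\Psi=\phi+\eta\Psi_1+\eta^2\Psi_2$. Here $\Theta_1=u\cos m\phi$ and $\Psi_{1,\phi}=-(u'+u\cot\theta)\cos m\phi$. The enclosed area is conserved, so $\oint\cos\Theta\,d\Psi=2\pi x$. At second order this reads

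$$s\langle\Theta_2\rangle=-\tfrac12x\langle\Theta_1^2\rangle-s\langle\Theta_1\Psi_{1,\phi}\rangle .$$

Substituting in $s^2C_{\phi\phi}=\Theta_{,\phi}^2+\sin^2\Theta\,\Psi_{,\phi}^2$ gives

$$s^2\langle Q_{\phi\phi}\rangle=\big\langle\Theta_{1,\phi}^2-\Theta_1^2+(x\Theta_1+s\Psi_{1,\phi})^2\big\rangle .$$

The last bracket equals $-su'\cos m\phi$. It follows that

$$2\langle Q_{\phi\phi}\rangle=K_\phi\equiv u'^2+\frac{(m^2-1)u^2}{s^2},\qquad 2\langle Q_{\theta\theta}\rangle=K_\theta\equiv K-K_\phi.\tag{11}$$

There is no radial shear, so the mean elastic energy density is $\eta^2\mu K/4$. Adding the contributions, we find

$$\delta W\le\frac\pi2\eta^2\int(SK+N_\theta K_\theta+N_\phi K_\phi)\,dx,\qquad E_{\rm kin}=\frac\pi2\dot\eta^2I\int(u^2+v^2)\,dx.\tag{12}$$

We have omitted the small inertia of the field, which has no bearing on the sign of $\delta W$. The lowest frequency with azimuthal number $m$ thus satisfies

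$$\omega^2\le\frac{\int(SK+N_\theta K_\theta+N_\phi K_\phi)\,dx}{I\int(u^2+v^2)\,dx}.\tag{13}$$

No expansion in the crust thickness has been made. As a check, the rigid rotation $m=1$, $u=1$ gives $K=K_\theta=K_\phi=0$.

*Fields of arbitrary geometry.* We now show that, for every field of Section 2 with $\gamma q\le1$, the lowest $m=2$ frequency obeys

$$\boxed{\ \omega^2\le\kappa\,\omega_*^2\left[1-(1-\gamma q)\frac{\lambda}{\lambda_1}\right]\ }\tag{14}$$

where $\kappa=1.237\ldots$, $\gamma=2.412\ldots$ and $\lambda_1=5.939\ldots$ are pure numbers.

Choose $m=2$ and $u=s^{2/5}$, so that $v=0.7\,x\,s^{2/5}$. This field is not smooth at the poles. However, cutting $u$ off smoothly within an angle $\delta$ of the poles changes the integrals in (13) by $O(\delta^{4/5})$, so (13) remains valid. Equations (10) and (11) give, with exact coefficients,

$$K=s^{-6/5}(1.69+1.368x^2+0.0784x^4),\qquad K_\phi=s^{-6/5}(3+0.16x^2),$$

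$$K_\theta=-1.31\,s^{4/5}-s^{-6/5}x^2(0.102-0.0784x^2).\tag{15}$$

Hence $K_\theta\le-1.31s^{4/5}$ and $K_\phi\le3.16s^{-6/5}$ at every latitude. With $\gamma=3.16/1.31$, equation (7) yields

$$\int(N_\theta K_\theta+N_\phi K_\phi)\,dx\le-1.31(1-\gamma q)\int N_\theta s^{4/5}dx\le-1.31(1-\gamma q)\frac{16\lambda S}{9\beta_2}.\tag{16}$$

The remaining integrals are beta functions. Let $\beta_1=\int s^{-6/5}dx={\rm B}(\tfrac12,\tfrac25)\simeq3.679$. With weight $s^{-6/5}$, the means of $x^2$ and $x^4$ are $5/9$ and $25/57$. Therefore

$$\int K\,dx=2.48438\ldots\beta_1,\qquad\int(u^2+v^2)\,dx=0.50175\ldots\beta_1 .$$

The ratio of these two integrals is $4\kappa$. Since $\beta_2={\rm B}(\tfrac12,\tfrac85)$, the reflection formula for the gamma function gives $\beta_1\beta_2=(60\pi/11)\tan(\pi/10)$. Inserting (16) in (13), we obtain (14) with

$$\lambda_1=\frac{9\beta_2}{16\times1.31}\int K\,dx=5.939\ldots\tag{17}$$

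This completes the derivation. In particular, the star is dynamically unstable whenever $(1-\gamma q)\lambda>\lambda_1$.

*Dipole fields.* More can be said when $\psi=a_1(r)s^2$ and $B_\phi=0$. This class contains the poloidal models on which SCK based their constraint. Here

$$N_\theta=\lambda_dSs^2,\qquad\lambda_d=\frac1{4\pi S}\int_{R_c}^\infty e^{\Phi-\Lambda}\Big(\frac{da_1}{dr}\Big)^2dr\ \ge\ \lambda.\tag{18}$$

Equation (8) implies $mw=su''+xu'-u/s$. Using this in (10) and (11), we find

$$s^3\big[K_\theta-w^2-(u'-u\cot\theta)^2+2u^2\big]=(2s^3uu'-s^2xu^2)' .$$

Integration over $\theta$ then gives

$$\int s^2K_\theta\,dx=\int s^2\big[(u'-u\cot\theta)^2+w^2-2u^2\big]dx.\tag{19}$$

The two squares are the energy of the perturbed horizontal field. The negative term is due to the equilibrium current. For $m=0$ the flow is a differential rotation $\xi_\phi=-v$, and (13) and (19) hold with $u=0$.

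The three $\ell=2$ displacements all have $\int K\,dx=4\int(u^2+v^2)\,dx$, and equation (19) gives:

| $m$ | $u$ | $v$ | $\int s^2K_\theta\,dx\,/\int(u^2+v^2)\,dx$ |
|---|---|---|---|
| 0 | $0$ | $sx$ | $72/21$ |
| 1 | $x$ | $x^2-s^2$ | $50/21$ |
| 2 | $s$ | $sx$ | $-16/21$ |

Their Rayleigh quotients are therefore

$$\nu_m^2=\nu_*^2\left[1+\frac{36-11m^2}{42}\,\lambda_d\right].\tag{20}$$

These are upper bounds for any crust. In a thin crust they are the eigenfrequencies to first order in $\lambda_d$ (Appendix A). The axisymmetric frequency rises, as SCK found, but the $m=2$ frequency falls.

In Appendix A we show that these fields are always unstable for $\lambda_d\ge4.81$. We also show that, in the thin-crust limit, they are stable to all axial displacements for $\lambda_d\le4.75$. The ratio $\lambda_d/\lambda$ can be made arbitrarily close to one. Torsional displacements therefore cannot replace $\lambda_1$ by a number below 4.75, and the limit on $\mu_b\propto\lambda^{1/2}$ is sharp for them to within 12 per cent.

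## 4 Constraints on the Magnetic Field Geometry

The inequalities above hold under the assumptions of Section 2. The astrophysical numbers in this section are estimates made from them.

We first consider the QPOs. The $1.4M_\odot$ star of SCK has $R=10.35$ km, $\Delta r=0.76$ km, $M/R=0.2$ and shear speed $v_s=10^8$ cm s$^{-1}$. Equation (4) gives $\nu_*\le v_s(1-2M/R)^{1/2}/(\pi R_c)=25.7$ Hz. By (14), no field with $q\le0.41$ can raise its lowest torsional frequency to 29 Hz. For $\nu_*\simeq25$ Hz, an axisymmetric frequency of 40 Hz corresponds to $\lambda_d\simeq1.8$. The same star then has an $m=2$ mode near 20 Hz. The exclusion of crust-confined fields by the low QPO frequencies thus results from the restriction to $m=0$.

Indeed, equation (20) with $\nu_*=20.4$ Hz and $\lambda_d=1.18$ gives

$$(\nu_2,\nu_1,\nu_0)=(18,\ 26.7,\ 29)\ {\rm Hz}.\tag{21}$$

The two parameters were fixed by the outer frequencies, and the middle one falls within the observed width of the 26 Hz QPO. We do not propose this as an identification, since it needs a dipole moment below half of the limit that follows. It shows that the three frequencies alone cannot rule out crust confinement.

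The constraint that survives is dynamical. By (3), (6) and (14), a stable crust-confined field with $\gamma q<1$ must satisfy

$$\mu_b\le\frac{\mu_{\max}}{\sqrt{1-\gamma q}},\qquad\mu_{\max}=\frac Rf\sqrt{4\pi\lambda_1DS}.\tag{22}$$

For a thin crust with mean shear modulus $\bar\mu$, we have $D\simeq\Delta r/(1-2M/R)$ and $S\simeq\bar\mu R^2\Delta r$. For $M/R=0.2$ this gives

$$\mu_{\max}\simeq7.7\times10^{32}\ {\rm G\,cm^3}\left(\frac{\bar\mu}{10^{30}\,{\rm erg\,cm^{-3}}}\right)^{1/2}\left(\frac{R}{10\,{\rm km}}\right)^2\frac{\Delta r}{1\,{\rm km}}.\tag{23}$$

The coefficient changes by about 5 per cent or less for $0.15\le M/R\le0.27$. The instability is fast: for a poloidal field with $\lambda=2\lambda_1$ and $\nu_*=25$ Hz, equation (14) gives an e-folding time of at most 6 ms.

The polytropic crusts of SCK have a mean density about 0.59 times that at the base, so $\bar\mu\simeq1.4\times10^{30}$ erg cm$^{-3}$. Their two stars then have $\mu_{\max}\simeq7.5\times10^{32}$ and $2.6\times10^{32}$ G cm$^3$. A larger star with $R=12.6$ km, $\Delta r=1.05$ km and a generous $\bar\mu=10^{30}$ erg cm$^{-3}$ has $\mu_{\max}\simeq1.3\times10^{33}$ G cm$^3$.

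The conventional spin-down field is $\mu_b/(10\,{\rm km})^3$. It should not be confused with the local polar field $2f\mu_b/R^3$, which is 2.6 times larger for the first SCK star. (Read as a polar field, the $8\times10^{14}$ G of their 40 Hz model gives $\lambda\simeq1$, consistent with $\lambda_d\simeq1.8$.)

For SGR 1806-20, spin-down gives $\mu_b$ between $8\times10^{32}$ and $2\times10^{33}$ G cm$^3$ (Kouveliotou et al. 1998; Olausen & Kaspi 2014). The lower value exceeds the limit for both SCK stars, and the upper value exceeds it for all three. At face value, this excludes every axisymmetric poloidal crust-confined field in those models. SGR 1900+14 and SGR 0526-66, at $6$–$7\times10^{32}$ G cm$^3$, lie near the limit. Spin-down moments are uncertain by a factor of about two, so conclusions about individual sources are less firm than (22).

A weak toroidal field changes little. Suppose that $N_\theta\propto s^2$ and that $B_\phi$ lies within $30^\circ$ of the equator. Then $q\le1.32E_\phi/E_\theta$, where $E_\phi$ and $E_\theta$ are the unweighted energies. A ratio $E_\phi/E_\theta=0.1$ raises the limit by about 20 per cent at most, and a moment far above $\mu_{\max}$ requires $E_\phi\gtrsim0.3E_\theta$.

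Some restriction on $q$ is needed in our argument. If $N_\phi\ge N_\theta$ at all latitudes, the magnetic terms in (12) equal $N_\theta K+(N_\phi-N_\theta)K_\phi\ge0$, and they soften no displacement. We therefore do not exclude strongly toroidal fields, and we have not treated non-axisymmetric equilibria. Our conclusion is that a magnetar with $\mu_b>\mu_{\max}$ must have flux in its core, a non-axisymmetric field, or a toroidal field with $\gamma q\ge1-\mu_{\max}^2/\mu_b^2$.

## Appendix A: The dipole field in a thin crust

We first treat all displacements that are independent of depth. Put $u=m\chi/s$ and $v=\chi'$. Expand $\chi=\sum_\ell c_\ell\bar P_\ell^m(x)$ in orthonormal associated Legendre functions, and write $L=\ell(\ell+1)$ and $y_\ell=[L(L-2)]^{1/2}c_\ell$. Then $\int(u^2+v^2)\,dx=\sum Lc_\ell^2$, and one integration by parts gives

$$\int s^2K_\phi\,dx=m^2\int\Big(\chi'^2+\frac{m^2\chi^2}{s^2}-2\chi^2\Big)dx=\sum_{\ell\ge2}\frac{m^2}{L}y_\ell^2 .$$

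Also $K=(X_+^2+X_-^2)/2$, where $X_\pm=w+mu/s\pm2u'$. The functions $X_\pm$ have coefficients $y_\ell$ in the orthonormal harmonics of spin weight $\pm2$. On these harmonics, multiplication by $x$ is tridiagonal (e.g. Press & Teukolsky 1973). Its diagonal elements are $\pm2m/L$, with opposite signs for the two spins. The element $F_\ell$ linking $\ell$ to $\ell+1$ is given by

$$F_\ell^2=\frac{[(\ell+1)^2-m^2][(\ell+1)^2-4]}{(2\ell+1)(2\ell+3)(\ell+1)^2}.$$

Since $s^2=1-x^2$, the numerator of (13) is $S\,y^T(1+\lambda_dA)\,y$, where $A$ is symmetric with non-zero elements

$$A_{\ell\ell}=1-F_\ell^2-F_{\ell-1}^2-\frac{4m^2}{L^2}-\frac{m^2}{L},\qquad A_{\ell,\ell+2}=-F_\ell F_{\ell+1}.\tag{A1}$$

For $\ell=2$ this reproduces (20). At $\lambda_d=1.18$, the coupling to $\ell=4$ lowers each frequency in (21) by less than 1 per cent.

For $m=2$ the elements that we need are

$$A_{22}=-\tfrac4{21},\qquad A_{44}=\tfrac{169}{385},\qquad A_{66}=\tfrac{16}{33},$$

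$$A_{24}^2=\tfrac5{441},\qquad A_{46}^2=\tfrac{12544}{353925},\qquad A_{68}^2=\tfrac{2025}{43316}.$$

At $\lambda_d=4.81$ we have $(A_{22}+1/\lambda_d)(A_{44}+1/\lambda_d)<0.01128<A_{24}^2$. The form therefore takes negative values, which proves instability for $\lambda_d\ge4.81$ at any thickness.

For the converse we show that $A+4/19$ is positive definite, where $4/19=1/4.75$. Equation (19) implies

$$y^TAy\ge-\sum_\ell\frac{2m^2}{L(L-2)}\,y_\ell^2.\tag{A2}$$

The matrix splits into blocks of fixed $m$ and fixed parity of $\ell$. The coefficient in (A2) is at most $3/20$ for $\ell\ge3$, and at most $1/12$ for $\ell=2$ with $m\le1$. Both are below $4/19$, so only the block with $m=2$ and even $\ell$ remains.

On its part $\ell\ge8$, (A2) gives $A+4/19>0.2089$. Eliminating that part, then $\ell=6$, then $\ell=4$, leaves the Schur complements

$$d_6>\tfrac{16}{33}+\tfrac4{19}-\frac{A_{68}^2}{0.2089}>0.4715,\qquad d_4>\tfrac{169}{385}+\tfrac4{19}-\frac{A_{46}^2}{0.4715}>0.5743,$$

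$$d_2>-\tfrac4{21}+\tfrac4{19}-\frac{A_{24}^2}{0.5743}>3\times10^{-4}.$$

All are positive. For $\lambda_d\le4.75$, the only zero modes are thus the rigid rotations, and all other eigenvalues are positive.

It remains to allow the displacement to depend on depth. Let $h=\Delta r/R\to0$ at fixed $M$ and $R$, and let $z=(r-R_c)/\Delta r$. We take $\mu$ and $\epsilon+p$ to be fixed continuous functions of $z$ that are bounded away from zero. This idealization is used only for the converse, and not for the instability results. We take $a_1/h$ to converge in $C^2[0,1]$, with no surface current at $r=R$. Then $B_\theta=O(1)$ in the crust, while $B_r$ and the exterior field are $O(h)$.

A general axial displacement is a divergence-free field $\xi(z,\cdot)$ on each sphere. Its flow again preserves the fluid energy and the energy of $B_r$. Up to a positive radial weight, the second variation of the horizontal magnetic energy has density

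$$|\nabla_B\xi|^2-|B_{\rm h}\times\xi|^2+B_{\rm h}\cdot\nabla_B(\nabla_\xi\xi).$$

Here $B_{\rm h}$ is the angular part of the field, $\nabla_B$ is the derivative along the full field, and the second term comes from the curvature of the sphere.

Integrate the last term by parts along $\mathbf B$. It becomes the product of $\nabla_\xi\xi$ with an axisymmetric meridional force, which on each sphere is the gradient of a function $P\propto s^2$. Since $\int\nabla P\cdot\nabla_\xi\xi\,d\Omega=-\int{\rm Hess}\,P(\xi,\xi)\,d\Omega$, no derivative of $\xi$ remains in it. Therefore

$$\frac{\delta W}{h\eta^2}=\int\Big[b_1\,\sigma\!:\!\sigma+\frac{b_2}{h^2}|\partial_z\xi|^2+b_3|\nabla_B\xi|^2+V(\xi,\xi)\Big]dz\,d\Omega+O(h)\,\|\xi|_{z=1}\|^2_{L^2}.\tag{A3}$$

The coefficients $b_i$ and $V$ converge uniformly, and the $b_i$ are bounded below by a positive constant. The last term contains the surface and exterior contributions.

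Consider a sequence with $h\to0$ along which (A3) and the $L^2$ norm of $\xi$ are bounded. Then $\partial_z\xi=O(h)$ in $L^2$, so the radial part of $\nabla_B\xi$ tends to zero. The identity $\int|\nabla\xi|^2d\Omega=\int(2\sigma\!:\!\sigma+|\xi|^2)\,d\Omega$ bounds the angular derivatives. A subsequence therefore converges, weakly in $H^1$ and strongly in $L^2$, to a field independent of $z$.

By lower semicontinuity, the lower limit of (A3) is at least the depth-independent form evaluated on that field. Depth-independent fields attain this limit. By the min–max principle, each axial eigenvalue converges to the corresponding eigenvalue of the problem (A1). The rigid rotations are exact zero modes for every $h$. Hence all other axial eigenvalues are positive when $\lambda_d\le4.75$ in the limit and $h$ is small enough. Finally, choosing $a_1$ close to a linear function of $z$ makes $\lambda_d/\lambda$ as close to one as desired.

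## Appendix B: Fields permeating the star, and strained crusts

If the field threads a normally conducting core, we extend the flow to the centre. The derivation is unchanged, except that the integrals for $N_\theta$, $N_\phi$, $D$ and $I$ start at $r=0$. The limit on $\mu_b$ is then weaker by a factor of about $(R/\Delta r)^{1/2}$, which is why (22) constrains the geometry.

In either case, (12) and (15) give a necessary condition for stability,

$$\frac1{8\pi}\int e^\Phi\left(1.31\,s^{4/5}B_\theta^2-3.16\,s^{-6/5}B_\phi^2\right)dV\le2.29\int e^\Phi\mu\,dV.\tag{B1}$$

This is a relativistic and geometry-independent counterpart of the threshold that Bera et al. (2020) found numerically. It is not sufficient, because a fluid core has local instabilities of its own.

An axisymmetric strain in the equilibrium crust can be included for a neo-Hookean solid. Its energy density is $\tfrac12\mu({\rm tr}\,H-3)$, where $H$ is the left Cauchy–Green tensor. This tensor is carried by the flow in the same way as $B_iB_j$ in (9). Thus $\mu K$ is replaced by $\mu(H_{\theta\theta}K_\theta+H_{\phi\phi}K_\phi)$.

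Suppose that these two components differ from unity by at most $\delta$. For the displacement (15) we have $\int(K_\phi-K_\theta)\,dx<1.5\int K\,dx$. The instability threshold $\lambda_1$ therefore grows by at most a factor $1+1.5\delta$. Even $\delta=0.2$ raises $\mu_{\max}$ by less than 15 per cent.
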